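\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Three strands decide the unitarity of a TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a braided fusion category is unitarizable as soon as the
identity tangles have bounded orbits under the pure braid group on three
strands. A modular category is unitarizable as soon as its genus two
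mapping class group representation is bounded. If the dimensions are
positive, then either the category is unitarizable, or its invariants grow
exponentially on two-bridge links and on 3-manifolds of Heegaard genus at
most two. Finiteness of the images of all braid groups, and of all mapping
class groups, is likewise decided on three strands and in genus three.
\end{abstract}

\section{introduction}

The unitarity of the TQFTs attached to quantum groups was established by
constructing an inner product on the whole category. Hayashi \cite{Hayashi}
did this for $SU(N)_L$ by means of face algebras, starting from Wenzl's
representations of Hecke algebras \cite{Wenzl88}. Wenzl \cite{Wenzl98} and
Xu \cite{Xu} treated all Lie types. These proofs depend on explicit models.
For an abstract category one would like to know how little has to be
checked.

In this paper we show that three strands are enough, in every braided
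fusion category and whatever its fusion multiplicities are.

Call a fusion category over $\C$ \emph{unitarizable} if it is tensor
equivalent to a unitary one. Any braiding on it is then unitary
\cite{Galindo14}. For simple objects $a,b$ of a braided fusion category,
the pure braid group $P_3$ acts on
\[
 \Hom(a,\,a\otimes b\otimes b^*)\cong\End(a\otimes b).
\]
This space contains the \emph{identity tangle}
$\Omega_{a,b}=\id_a\otimes\mathrm{coev}_b$. In the language of face models,
it is the space of paths which leave the vertex $a$ of the fusion graph of
$b$ and return after two steps. Its dimension is at most
$\mathrm{FPdim}(b)^2$, however large the category is.

\begin{thm}\label{A}
Let $\CC$ be a braided fusion category over $\C$, and let $S$ be a set of
simple objects which generates it. The following are equivalent.
\begin{enumerate}
\item $\CC$ is unitarizable.
\item For every object $X$, the image of $B_3$ in $\End(X^{\otimes3})$ is
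bounded.
\item For every simple $a$ and every $b\in S$, the orbit $P_3\,\Omega_{a,b}$
is bounded.
\end{enumerate}
\end{thm}

The first application concerns mapping class groups.

\begin{thm}\label{B}
Let $\CC$ be a modular category. Suppose that, for one closed surface of
genus $g\ge2$, the projective representation of the mapping class group
has relatively compact image. Then $\CC$ is unitarizable, and the
representations attached to all labelled surfaces preserve positive
definite Hermitian forms.
\end{thm}

The second application is a criterion in terms of numbers alone. Write
$d_a$ for the dimension of $a$, and $F(L;a,b)$ for the invariant of a framed
two-component link with colours $a,b$. In the modular case, put
$\mathcal D=(\sum_a d_a^2)^{1/2}$, and let $\tau$ be the Reshetikhin--Turaev
invariant with $\tau(S^3)=1$.

\begin{thm}\label{C}
Let $\CC$ be a ribbon fusion category with $d_a>0$ for all simple $a$.
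\begin{enumerate}
\item If $\CC$ is unitarizable, then $|F(L;a,b)|\le d_ad_b$ for all
two-component two-bridge links $L$. Otherwise there are simple objects
$a,b$ and two-bridge links $L_n$ with $O(n)$ crossings such that
$\limsup_n|F(L_n;a,b)|^{1/n}>1$.
\item Let $\CC$ be modular. If $\CC$ is unitarizable, then
$|\tau(M)|\le\mathcal D^2$ for all closed oriented $M$ of Heegaard genus at
most two. Otherwise there are such manifolds $M_n$, obtained by surgery on
two-bridge links with $O(n)$ crossings, with
$\limsup_n|\tau(M_n)|^{1/n}>1$.
\end{enumerate}
Consequently a pseudo-unitary fusion category, braided or not, is
unitarizable if and only if its Turaev--Viro invariant is bounded on
3-manifolds of Heegaard genus at most two.
\end{thm}

Finiteness is a local property in the same sense.

\begin{thm}\label{D}
\textup{(1)} Let $\CC$ be a braided fusion category. If $B_3$ has finite
image in $\End(X^{\otimes3})$ for every $X$, then $B_n$ has finite image in
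$\End(X^{\otimes n})$ for every $X$ and every $n$.

\textup{(2)} Let $\CC$ be modular. If the projective representation attached
to the closed surface of genus three has finite image, then so do the
representations attached to all labelled surfaces.
\end{thm}

The closest earlier result is a recent theorem of Galindo \cite{Galindo26},
which recovers a unitary structure from invariant inner products on
\emph{all} the braid representations. We use it as the last step. The
passage from three strands to all $n$, and from one genus to all genera, is
the subject of this paper. Our other main tool is Godfard's theorem
\cite{Godfard,Godfard2} that conformal blocks carry variations of Hodge
structure compatible with gluing. The upper bounds in Theorem \ref{C} are
the usual consequences of unitarity \cite{Turaev,Garoufalidis}, and the
content lies in the converses. The conclusion of Theorem \ref{D}\,(1) is
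property F of Naidu and Rowell \cite{NR}. Earlier work on it
\cite{GN,LR,Asher} and on its mapping class group analogue \cite{LR2}
relates it to the dimensions or to the structure of the category, rather
than to the number of strands.

We do not settle whether every pseudo-unitary fusion category is
unitarizable. Theorem \ref{C} reduces that question to a growth estimate
for 3-manifolds of Heegaard genus two, which we have not been able to prove.

The proof of Theorem \ref{A} follows the identity tangle between two
degenerations of the four-pointed sphere. At the first it has Hodge degree
zero. At the second its Hodge degrees are \emph{twice} those of the
multiplicity spaces $\Hom(c,a\otimes b)$, because a reflection of the sphere
makes the degrees of the two halves add instead of cancel. A vector with
bounded orbit cannot change its degree, so all these degrees vanish.

In Sect.~2 we collect the Hodge theory that we need. Sect.~3 treats the
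reflection. In Sect.~4 we prove Theorems \ref{A} and \ref{B}, and in Sect.~5
we prove Theorem \ref{C}. Sect.~6 is devoted to finite images. We use
throughout that a subgroup of $GL_n(\C)$ is bounded if and only if it
preserves a positive definite Hermitian form, and that twists are roots of
unity.

\section{Hodge gradings on conformal blocks}

Let $Y$ be a connected compact K\"ahler manifold, and let $\mathbb V$ be a
local system on $Y$ with flat connection $\nabla$. A \emph{Hodge grading} of
$\mathbb V$ is a smooth section $H$ of $\End(\mathbb V)$ for which there is a
Hermitian metric such that $H$ is self-adjoint and
\begin{equation}\label{vhs}
 \nabla=D+\varphi+\varphi^\dagger,\qquad DH=0,\qquad [H,\varphi]=-\varphi .
\end{equation}
Here $D$ is a metric connection and $\varphi$ is a $(1,0)$-form with values
in $\End(\mathbb V)$. This is a polarizable complex variation of Hodge
structure, with real indices allowed.

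The following facts are immediate from \eqref{vhs}.
\begin{itemize}
\item The spectrum of $H$ is constant.
\item If $H$ is scalar, then $\varphi=0$ and the monodromy is unitary.
\item $-H^T$ is a Hodge grading of the dual local system.
\item If $\kappa$ is an \emph{anti}holomorphic map, then $-\kappa^*H$ is a
Hodge grading of $\kappa^*\mathbb V$.
\end{itemize}
We trivialize $\mathbb V$ on the universal cover and regard $H$ as a function
$y\mapsto H(y)\in\End(V)$. Let $R\subset\End(V)$ be the linear span of the
monodromy group.

\begin{prop}[{\cite[1.13]{Deligne}, \cite[\S4]{Simpson}}]\label{deligne}
A local system with a Hodge grading $H$ is semisimple. Write
$V=\bigoplus_iW_i\otimes M_i$, where the $W_i$ are irreducible and pairwise
non-isomorphic. Then each $W_i$ has a Hodge grading $H_i$, unique up to an
additive constant, and
\[
 H(y)=\bigoplus_i\bigl(H_i(y)\otimes1+1\otimes m_i\bigr)
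\]
with constant operators $m_i$ on $M_i$.
\end{prop}

We use three consequences.
\begin{itemize}
\item[(a)] $H(y)=h(y)+m$, where $h(y)=\bigoplus H_i(y)\otimes1$ lies in $R$,
and $m$ is constant and commutes with $R$.
\item[(b)] Two Hodge gradings of the same local system differ by a constant
operator.
\item[(c)] If $W_i$ has bounded monodromy, then $H_i$ is a constant scalar.
Indeed $0$ is then a Hodge grading of $W_i$.
\end{itemize}

Now let $\CC$ be a ribbon fusion category with twist $\theta$, and put
\[
 V(a_1,\dots,a_n)=\Hom(\one,\,a_1\otimes\dots\otimes a_n)
\]
for simple objects $a_i$. These spaces are the fibres of local systems, the
\emph{conformal blocks}, on connected smooth proper Deligne--Mumford stacks
$\MM_{0,n}$ with coarse spaces $\overline M_{0,n}$. The stacks are the
twisted compactifications used in \cite{Godfard,Godfard2}, and the monodromy
is the action of the pure mapping class group. If $\CC$ is modular, there
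are such local systems on stacks $\MM_{g,n}$ for every genus.

\begin{thm}[Godfard \cite{Godfard,Godfard2}]\label{godfard}
The conformal blocks carry Hodge gradings which are preserved by the gluing,
vacuum and permutation isomorphisms. This holds in genus zero for every
ribbon fusion category, and in all genera for every modular category.
\end{thm}

Let us spell out what we need from this.

\smallskip
(H1) The line $V(a,a^*)$ has a degree $w_a$, with $w_\one=0$ and
$w_{a^*}=w_a$. Each $V(a,b,c)$ has a diagonalizable operator $H_{abc}$ with
real spectrum. These operators are intertwined by cyclic rotation, and
$H_{a,a^*,\one}=w_a$.

\smallskip
(H2) On $V=V(a,b,c,d)$ consider the two Dehn twists
\[
 A=\theta_{a\otimes b}\otimes\id\otimes\id,\qquad
 B=\id\otimes\theta_{b\otimes c}\otimes\id .
\]
Fix $N\ge4$ with $\theta^N=1$. By the lantern relation, $A$ and $B$ define a
representation of the triangle group
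$\Delta=\langle A,B\mid A^N,B^N,(AB)^N\rangle$, which acts on the unit disc
$\mathbb D$. The stack $\MM_{0,4}$ is a gerbe over the orbifold
$\mathbb D/\Delta$, and its band acts by scalars. So the Hodge grading is a
$\Delta$-equivariant function $H\colon\mathbb D\to\End(V)$.

Let $y_0,y_1\in\mathbb D$ be the fixed points of $A$ and $B$. The gluing
isomorphisms at these points are
\[
 V\cong\bigoplus_eV(a,b,e^*)\otimes V(e,c,d),\qquad
 V\cong\bigoplus_fV(b,c,f^*)\otimes V(a,f,d),
\]
and with respect to them
\begin{align}
 H(y_0)&=\bigoplus_e\bigl(H_{a,b,e^*}\otimes1+1\otimes H_{e,c,d}-w_e\bigr),
 \label{y0}\\
 H(y_1)&=\bigoplus_f\bigl(H_{b,c,f^*}\otimes1+1\otimes H_{a,f,d}-w_f\bigr).
 \label{y1}
\end{align}
We fix a torsion-free subgroup $\Gamma\subset\Delta$ of finite index, and
apply Proposition \ref{deligne} on the compact Riemann surface
$\mathbb D/\Gamma$.

\smallskip
(H3) At a maximally degenerate curve, the grading of any conformal block is
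the sum of the operators $H_{abc}$ of the components, minus the sum of the
degrees $w_e$ of the nodes.

\smallskip
Given real numbers $\delta_a$ with $\delta_\one=0$, we may add
$\sum_i\delta_{a_i}$ to the grading of each block with labels
$a_1,\dots,a_n$. We call this a \emph{shift}. It preserves all the
properties above.

\section{the reflection}

Nested evaluations give a perfect pairing
\begin{equation}\label{pair}
 V(a_1,\dots,a_n)\times V(a_n^*,\dots,a_1^*)\longrightarrow\C .
\end{equation}
It is invariant under simultaneous rotation of the two arguments. Under the
gluing isomorphisms it becomes a direct sum of nonzero multiples of tensor
products of such pairings. We denote transposition with respect to it by
${}^T$.

If \eqref{pair} were a morphism of Hodge structures, it would pair opposite
degrees. The next proposition says that it pairs \emph{equal} degrees.

\begin{prop}\label{refl}
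After a shift we have $w_a=0$ and $H_{abc}=(H_{c^*b^*a^*})^T$ for all simple
$a,b,c$.
\end{prop}

\begin{proof}
Let $V=V(a,b,c,d)$ and $V'=V(d^*,c^*,b^*,a^*)$. Denote by $A',B',H'$ the
twists and the grading of $V'$. The dual of a twist is the twist of the dual
object, and $\theta_{b^*\otimes a^*}$ and $\theta_{d^*\otimes c^*}$ act in the
same way on $V'$. Hence $A'^{\,T}=A$ and $B'^{\,T}=B$.

Let $\kappa$ be the reflection of $\mathbb D$ in the geodesic through $y_0$
and $y_1$. It conjugates the generators $A,B$ of $\Delta$ to their inverses.
So the local system $V$ is the dual of $\kappa^*V'$. The antiholomorphic
pullback and the dual each reverse the sign of a Hodge grading. Therefore
\[
 \tilde H(y)=H'(\kappa y)^T
\]
is a second Hodge grading of $V$. By consequence (b) of Proposition
\ref{deligne}, $H-\tilde H$ is constant. In particular it has the same value
at $y_0$ and at $y_1$.

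Put $K_{abc}=H_{abc}-(H_{c^*b^*a^*})^T$. These operators are intertwined by
rotation. We evaluate $H-\tilde H$ at $y_0$ and $y_1$ by \eqref{y0} and
\eqref{y1}. Since $w_e=w_{e^*}$, the node terms cancel, and we get
\begin{equation}\label{cocycle}
 \bigoplus_e\bigl(K_{a,b,e^*}\otimes1+1\otimes K_{e,c,d}\bigr)
 =\bigoplus_f\bigl(K_{b,c,f^*}\otimes1+1\otimes K_{a,f,d}\bigr).
\end{equation}
Under the identification $V(a,b,c^*)=\Hom(c,a\otimes b)$, the $K_{a,b,c^*}$
define a natural endomorphism $K_{X,Y}$ of $X\otimes Y$. Equation
\eqref{cocycle} then reads
\[
 K_{X,Y}\otimes\id_Z+K_{X\otimes Y,Z}=\id_X\otimes K_{Y,Z}+K_{X,Y\otimes Z}.
\]
Thus $K$ is a Davydov--Yetter 2-cocycle of the identity functor. The
Davydov--Yetter cohomology of a fusion category vanishes in positive degrees
\cite[Theorem 2.27]{ENO}. Hence there are numbers $\delta_a$ with
\[
 K_{a,b,c^*}=\delta_a+\delta_b-\delta_c .
\]

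The traces of the $K_{abc}$ are real, so we may replace each $\delta_a$ by
its real part. By (H1) we have $K_{a,a^*,\one}=0$. This gives
$\delta_\one=0$ and $\delta_{a^*}=-\delta_a$, so
$K_{abc}=\delta_a+\delta_b+\delta_c$. The shift by $-\delta/2$ therefore makes
$K$ vanish. A further shift by $-w/2$ makes all $w_a$ vanish. It does not
change $K$, because $w_{a^*}=w_a$.
\end{proof}

From now on the gradings are normalized as in Proposition \ref{refl}. Let
$H_{ab}\in\End(a\otimes b)$ be the endomorphism which acts on
$\Hom(c,a\otimes b)=V(a,b,c^*)$ as $H_{a,b,c^*}$, for every simple $c$.

\section{the identity tangle}

Fix simple objects $a,b$, and identify $V=V(a,b,b^*,a^*)$ with
$\End(a\otimes b)$. The vector $\Omega=\Omega_{a,b}$ corresponds to
$\id_{a\otimes b}$. Let $\ell\colon V\to\C$ be the categorical trace $\Tr$.
Thus $\Omega$ consists of two nested cups, and $\ell$ of two nested caps.

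\begin{lem}\label{ends}
We have $H(y_1)\Omega=0$ and $\ell\circ H(y_1)=0$. On the other hand,
\[
 H(y_0)\,x=H_{ab}\,x+x\,H_{ab}\qquad(x\in\End(a\otimes b)).
\]
In particular $H(y_0)^j\,\Omega=(2H_{ab})^j$ for all $j$.
\end{lem}

\begin{proof}
In \eqref{y1}, the summand with $f=\one$ is the line $\C\Omega$, and its
degree is $w_b+w_a=0$. The functional $\ell$ vanishes on all other summands,
since the cap on $b\otimes b^*$ does. This proves the first assertion.

The summand of \eqref{y0} with $e=c$ is $V(a,b,c^*)\otimes V(c,b^*,a^*)$. The
pairing \eqref{pair} identifies it, up to a nonzero scalar, with the block
$\End(\Hom(c,a\otimes b))$ of $\End(a\otimes b)$. By Proposition \ref{refl},
$H_{c,b^*,a^*}=(H_{a,b,c^*})^T$. So the two terms of \eqref{y0} are left and
right multiplication by $H_{a,b,c^*}$.
\end{proof}

The next lemma is a general statement about variations of Hodge structure.

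\begin{lem}\label{const}
Let $V$ be a local system with a Hodge grading $H$ on a compact Riemann
surface with fundamental group $\Gamma$. Let $\Omega\in V$ satisfy
$H(y_1)\Omega=0$ at some point $y_1$ of the universal cover.
\begin{enumerate}
\item If $\Gamma\Omega$ is bounded, then $H(y)\Omega=0$ for all $y$.
\item Let $\ell\in V^*$ satisfy $\ell\circ H(y_1)=0$, and suppose that
$\ell(H(y)^2\Omega)\ne0$ for some $y$. Then there are
$\gamma,\gamma_1,\gamma_2\in\Gamma$ such that
\[
 \limsup_n|\ell(\gamma_1\gamma^n\gamma_2\Omega)|^{1/n}>1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $H(y)=h(y)+m$ as in consequence (a) of Proposition \ref{deligne}, and
put $U=R\Omega$. We have $m\Omega=-h(y_1)\Omega\in U$, and $m$ commutes with
$R$. So $U$ is stable under $m$, and hence under every $H(y)$.

(1) The space $U$ is spanned by vectors with bounded orbits, so all its
irreducible constituents are bounded. By consequence (c), $h(y)|_U$ does not
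depend on $y$. Hence $H(y)\Omega=H(y_1)\Omega=0$.

(2) Put $U_0=\{v\in U\mid\ell(Rv)=0\}$, an $R$-submodule of $U$. For
$v\in U_0$ and $r\in R$ we have
\[
 \ell(rmv)=\ell(mrv)=-\ell(h(y_1)rv)=0 .
\]
So $U_0$ is also stable under $m$, and hence under every $H(y)$.

Suppose that all irreducible constituents of $U/U_0$ were bounded. Then the
operator induced by $H(y)$ on $U/U_0$ would not depend on $y$. This would give
$H(y)\Omega\in U_0$, and so $H(y)^2\Omega\in U_0\subset\ker\ell$, contrary to
the hypothesis. Thus $U/U_0$ has an unbounded irreducible constituent.

By Burnside's theorem, an irreducible linear group with bounded traces is
bounded. So some $\gamma\in\Gamma$ has spectral radius greater than $1$ on
$U/U_0$. The vectors $\gamma_2\Omega$ span $U/U_0$, and the functionals
$\ell\circ\gamma_1$ span its dual. Hence one of the corresponding matrix
coefficients of $\gamma^n$ has the required growth.
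\end{proof}

\begin{prop}\label{vanish}
Let $\CC$ be a ribbon fusion category, generated by a set $S$ of simple
objects. Suppose that $P_3\Omega_{a,b}$ is bounded for all simple $a$ and all
$b\in S$. Then $H_{ab}=0$ for all simple $a,b$.
\end{prop}

\begin{proof}
On $V(a,b,b^*,a^*)$, the twists $A$ and $B$ differ from the pure braids
$\sigma_1^2$ and $\sigma_2^2$ by roots of unity. So for $b\in S$ the orbit
$\Gamma\Omega_{a,b}$ is bounded. Lemmas \ref{ends} and \ref{const}\,(1) give
\[
 2H_{ab}=H(y_0)\Omega_{a,b}=0 .
\]

Call a simple object $b$ \emph{good} if $H_{ab}=0$ for all simple $a$. The
unit and the elements of $S$ are good. Let $b$ and $c$ be good. By \eqref{y0},
$H(y_0)=0$ on $V(a,b,c,d)$ for all $a$ and $d$. The spectrum of $H$ is
constant, so $H(y_1)=0$ as well. Since $H_{bc}=0$, formula \eqref{y1} shows
that $H_{a,f,d}=0$ for every simple summand $f$ of $b\otimes c$. So these
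summands are good. Every simple object occurs in a tensor product of elements
of $S$, and the proposition follows.
\end{proof}

\begin{prop}\label{unit}
Let $\CC$ be a ribbon fusion category with $H_{ab}=0$ for all $a,b$. Then
every conformal block of $\CC$ has unitary monodromy, and $\CC$ is
unitarizable.
\end{prop}

\begin{proof}
By (H3), the grading of every block vanishes at a maximally degenerate curve.
Hence it vanishes everywhere, and the monodromy is unitary. The pure braid
group has finite index in $B_n$. So $B_n$ acts by a bounded group on
$\Hom(s,X^{\otimes n})$, for every object $X$ and every simple $s$.

Now we apply the following theorem of Galindo \cite{Galindo26}. \emph{Let $X$
be an object of a braided fusion category over $\C$. If each
$\Hom(s,X^{\otimes n})$, with $s$ simple, has a $B_n$-invariant positive
definite Hermitian form, then the fusion subcategory generated by $X$ is
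unitarizable.} We take for $X$ the sum of all simple objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) implies (2), because the braiding of a unitary fusion category is unitary
\cite{Galindo14}. (2) implies (3), by taking $X=a\oplus b\oplus b^*$. If $\CC$
is ribbon, (3) implies (1) by Propositions \ref{vanish} and \ref{unit}.

In general, let $\tilde\CC$ be the sphericalization of $\CC$ \cite{ENO}. It is
a ribbon fusion category with a faithful braided tensor functor
$\tilde\CC\to\CC$, and each simple object of $\CC$ has two simple lifts. The
lifts of the elements of $S\cup\{\one\}$ generate $\tilde\CC$, and (3) holds
for them because the functor is faithful. By Propositions \ref{vanish} and
\ref{unit}, all braid representations of $\tilde\CC$ are bounded.

If $\tilde X$ lifts $X$, then $\Hom(s,X^{\otimes n})$ is the direct sum of the
$B_n$-modules $\Hom(\tilde s,\tilde X^{\otimes n})$ over the two lifts
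$\tilde s$ of $s$. So all braid representations of $\CC$ are bounded, and
Galindo's theorem applies to $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Cut the surface along a curve which separates off a subsurface of genus two,
if $g>2$, and give this curve the label $\one$. Then cut the genus two part
along two disjoint non-separating curves, so as to obtain a four-holed sphere.
The gluing axiom shows that every $V(a,b,b^*,a^*)$ occurs as a direct summand
of the state space. Two fixed Dehn twists act on these summands as $A$ and
$B$.

These Dehn twists act by operators of finite order. So all elements of the
group they generate have determinant of modulus one. This group is relatively
compact modulo scalars, hence bounded. Propositions \ref{vanish} and
\ref{unit} now apply.
\end{proof}

\begin{exam}
Consider the categories of type $SU(N)_L$ of \cite{Hayashi}, with $L\ge2$,
and let $b$ be the vector representation. Then $\End(a\otimes b)$ has
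coordinates $x_c$ indexed by the summands $c$ of $a\otimes b$, and
$\ell(x)=\sum_cd_cx_c$. The twist $A$ is diagonal. The twist $B$ fixes
$\Omega$ and is a scalar on $\ker\ell$. So both preserve the form
$\sum_cd_c|x_c|^2$. Theorem \ref{A} thus recovers the known fact that these
categories are unitarizable when their quantum dimensions are positive.
\end{exam}

\begin{rem}
Three strands and genus two cannot be lowered. The group $B_2$ always has
finite image. The non-unitarizable Galois conjugates of the Fibonacci category
give representations with finite image on the closed torus and on the
one-holed torus.
\end{rem}

\section{two-bridge links and 3-manifolds}

In this section $d_a>0$ for all simple $a$. Let $\gamma$ be a word in
$A^{\pm1},B^{\pm1}$. It determines a framed pure braid on four strands. We
close this braid by two nested cups and two nested caps. The result is a
framed two-bridge link $L_\gamma$ with two components, whose number of
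crossings is at most twice the length of $\gamma$. By the definition of the
link invariant,
\begin{equation}\label{link}
 F(L_\gamma;a,b)=\ell(\gamma\,\Omega_{a,b}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
If $\CC$ is unitarizable, its positive spherical structure is the unitary one.
The two upper bounds then follow from the Cauchy--Schwarz inequality
\cite{Turaev,Garoufalidis}.

Suppose that $\CC$ is not unitarizable. By Proposition \ref{unit} there is a
pair $a,b$ with $H_{ab}\ne0$. By Lemma \ref{ends}, for all $a$ and $b$,
\begin{equation}\label{positive}
 \ell\bigl(H(y_0)^2\Omega_{a,b}\bigr)=4\,\Tr(H_{ab}^2)
 =4\sum_cd_c\,\tr\bigl(H_{a,b,c^*}^2\bigr).
\end{equation}
The dimensions are positive and the $H_{a,b,c^*}$ are diagonalizable with real
spectrum. So \eqref{positive} is non-negative, and it is positive whenever
$H_{ab}\ne0$. Part (1) now follows from Lemma \ref{const}\,(2) and
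\eqref{link}, with $L_n=L_{\gamma_1\gamma^n\gamma_2}$.

For Part (2), let $M_\gamma$ be obtained by surgery on $L_\gamma$. A two-bridge
link has tunnel number at most one, so $M_\gamma$ has Heegaard genus at most
two. The Gauss sums of $\CC$ have modulus $\mathcal D$, so the surgery formula
gives
\[
 |\tau(M_\gamma)|=\mathcal D^{-2}\,
 \Bigl|\sum_{a,b}d_ad_b\,F(L_\gamma;a,b)\Bigr| .
\]
We apply Lemma \ref{const}\,(2) to the local system
$\bigoplus_{a,b}V(a,b,b^*,a^*)$, the vector $\bigoplus_{a,b}\Omega_{a,b}$ and
the functional $\sum_{a,b}d_ad_b\,\ell$. Its hypothesis holds by Lemma
\ref{ends} and \eqref{positive}. This proves Part (2).

Finally, let $\mathcal A$ be a pseudo-unitary fusion category with its
positive spherical structure. Its center $Z(\mathcal A)$ is modular with
positive dimensions. The Turaev--Viro invariant of $\mathcal A$ is a constant
multiple of $\tau$ for $Z(\mathcal A)$ \cite{TV}. By Part (2), it remains to
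see that $\mathcal A$ is unitarizable if and only if $Z(\mathcal A)$ is.

If $\mathcal A$ is unitary, so is its center \cite{Galindo14}. Conversely,
$\mathcal A$ is a fusion subcategory of the category of bimodules over the
canonical Lagrangian algebra of $Z(\mathcal A)$. A separable algebra in a
unitary fusion category is isomorphic to a Q-system \cite{GYZ}, and the
bimodules over a Q-system form a unitary category.
\end{proof}

\section{finite images}

For Theorem \ref{D} we also need boundedness at the finite places. We test a
divisor class on the one-dimensional boundary strata, as is customary for
conformal block divisors \cite{Fakhruddin}. These strata span the space of
1-cycles on $\overline M_{g,n}$ modulo numerical equivalence \cite{Keel,GKM}.

We use the reduction theorem of Katzarkov and Eyssidieux
\cite{Katzarkov}, \cite[\S1.4]{Eyssidieux}. \emph{Let $Y$ be a smooth
projective variety, and let $\rho$ be a semisimple representation of
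$\pi_1(Y)$ over a non-archimedean local field. There is a morphism
$s\colon Y\to T$ onto a projective variety with the following property. An
irreducible subvariety of $Y$ is contracted to a point by $s$ if and only if
$\rho$ is bounded on the fundamental group of its normalization.}

\begin{prop}\label{padic}
Let $\rho$ be a semisimple local system on $\MM_{g,n}$ over a non-archimedean
local field. If $\rho$ has finite monodromy on every one-dimensional boundary
stratum, then $\rho$ is bounded.
\end{prop}

\begin{proof}
Choose a smooth projective variety $Y$ with a surjective, generically finite
map to $\MM_{g,n}$, and let $f\colon Y\to\overline M_{g,n}$ be the induced map.
The image of $\pi_1(Y)$ has finite index. So the pullback of $\rho$ is
semisimple, and it suffices to show that it is bounded. Let $s\colon Y\to T$
be its reduction. We must show that $T$ is a point.

Let $C\subset\overline M_{g,n}$ be a one-dimensional stratum. On every curve
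in $f^{-1}(C)$ the monodromy is finite, so every such curve is contracted by
$s$. Hence $s(f^{-1}(C))$ is a finite set.

Suppose that $\dim T>0$. Let $E$ be the preimage under $s$ of a general
hyperplane section of $T$. Then $E$ is disjoint from $f^{-1}(C)$ for each of
the finitely many strata $C$. So the effective $\mathbb Q$-Cartier divisor
$f_*E$ has degree zero on all of them, and is therefore numerically trivial.
On the other hand, $E$ meets the open set where $f$ is finite, so $f_*E\ne0$.
A nonzero effective divisor on a projective variety is not numerically
trivial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In Part (1) we may pass to the sphericalization, as in the proof of Theorem
\ref{A}. So in both parts $\CC$ is ribbon.

We first check that the four-point blocks $V(a,b,c,d)$ have finite monodromy.
In Part (1) this is the hypothesis for $X=a\oplus b\oplus c$. In Part (2), the
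closed surface of genus three is the union of two four-holed spheres. By the
gluing axiom, every nonzero $V(a,b,c,d)$ occurs in its state space. Cutting
off a one-holed torus shows that every nonzero block of the one-holed torus
occurs there too. The determinants of the Dehn twists are roots of unity, so
projective finiteness gives finiteness on all these blocks.

A one-dimensional stratum of $\overline M_{g,n}$ is given by a four-pointed
sphere or, if $g>0$, by a one-pointed torus. By the gluing axiom, every
conformal block under consideration has finite monodromy on all such strata.

The category $\CC$ is defined over a number field $k$ \cite[Theorem
2.31]{ENO}. After enlarging $k$, so are its conformal blocks. Let $G\subset
GL_r(k)$ be the monodromy group of one of them. It is finitely generated, and
it acts semisimply by Theorem \ref{godfard} and Proposition \ref{deligne}.

At every finite place of $k$, the group $G$ is bounded by Proposition
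\ref{padic}. At an infinite place, we obtain a Galois conjugate of $\CC$, whose
four-point blocks again have finite monodromy. By Propositions \ref{vanish}
and \ref{unit}, $G$ is bounded there too.

The entries of $G$ lie in a ring of $\Sigma$-integers, for a finite set
$\Sigma$ of places which contains the infinite ones. Thus $G$ is both discrete
and bounded in $\prod_{v\in\Sigma}GL_r(k_v)$, and so it is finite. This proves
Part (2). It also proves Part (1), since the pure braid group has finite index
in $B_n$.
\end{proof}

\end{document}
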